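# Invertibility of rerandomized fast transforms

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $U$ be a product of a constant number of Walsh or Fourier transforms, alternating with independent random diagonal matrices. Such products are known to embed a subspace when the number of samples is a large multiple of its dimension. This paper treats square and nearly square problems. For random phases and all $n\times n$ matrices with $AA^*+BB^*\succeq I$, the smallest singular value of $A+BU$ is below $\eta/n$ with probability $O(\eta+n^{-\log n})$. The first term cannot be improved for any random unitary matrix. As a consequence, every nonsingular matrix admits Gaussian elimination without pivoting, with polynomial growth, after a multiplication costing $O(n^2\log n)$ operations. For the real Walsh transform with random signs, $r+1$ samples suffice to embed an $r$-dimensional subspace with a polynomially bounded pseudoinverse. With two rounds this is false. The proofs track how a determinant changes when two diagonal entries change, and use the fact that every vector is spread over most coordinates at most stages of the product.

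## 1. Introduction and main results

A sketch with $k$ rows can be injective on an $r$-dimensional subspace only if $k\ge r$. Gaussian and Haar matrices reach this limit with a polynomially bounded inverse. Several algorithms rely on this fact rather than on small distortion. The randomized range finder is run with only a few extra samples [12]. Randomized rank-revealing factorizations use a square corner of a Haar matrix [8]. Gaussian elimination without pivoting needs every leading square block to be well conditioned.

For fast transforms, the available guarantees require substantial oversampling. Yang [25] proved that two rounds of random signs and Walsh transforms give distortion $\varepsilon$ with $Cr/\varepsilon^2$ samples. That theorem gives no information when $k$ is close to $r$, and two rounds do fail there (Proposition 14). This paper shows that a larger constant number of rounds removes the need for oversampling.

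Let $F$ be an $n\times n$ unitary matrix with $|F_{ij}|=n^{-1/2}$ for all $i,j$. The Walsh matrix and the discrete Fourier matrix are examples, and both can be applied in $O(n\log n)$ operations. Put

$$U=FD_T\cdots FD_2FD_1. \tag{1}$$

The $D_t$ are diagonal, and all their diagonal entries are independent with one of three laws:

- **(P)** uniform on the complex unit circle;
- **(S)** uniform on $\{-1,1\}$;
- **(J)** uniform on $[-1-\varepsilon_0,-1]\cup[1,1+\varepsilon_0]$, where $(1+\varepsilon_0)^T\le2$.

Under (P) and (S), $U$ is unitary. Under (J), its singular values lie in $[1,2]$, and it is real when $F$ is real. A *frame* is a matrix with orthonormal columns. The norm of the inverse or pseudoinverse of a matrix without full column rank is interpreted as $+\infty$.

**Theorem 1.** *There are universal constants $T,C,\varepsilon_0$ with the following property. Let $U$ have law (P) or (J). For all $A,B\in\mathbb C^{n\times n}$ with $AA^*+BB^*\succeq I$ and all $L>0$,*

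$$\mathbb P\{\|(A+BU)^{-1}\|_F>Ln\}\le \frac CL+Cn^{-\log n}. \tag{2}$$

Taking $B=I$ bounds the smallest singular value of $A+U$ for every $A$, with no restriction on $\|A\|$. For two $n\times r$ frames $V,W$, take $A=I-VV^*$ and $B=VW^*$. Then $(A+BU)V=V(W^*UV)$, so

$$\mathbb P\{\|(W^*UV)^{-1}\|_F>Ln\}\le \frac CL+Cn^{-\log n}. \tag{3}$$

In particular, any $r$ output coordinates of $U$ determine the vectors of a fixed $r$-dimensional subspace stably. The tail in (3) is strong enough for a union bound over all $r$.

**Corollary 2 (Elimination without pivoting).** *Let $U$ be as in Theorem 1, let $A$ be nonsingular, and let $0<\delta<1$. With probability at least $1-\delta-Cn^{1-\log n}$, all leading principal submatrices $G_j$ of $AU$ and their Schur complements $S_j$ satisfy*

$$\|G_j^{-1}\|\le \frac{Cn^2}{\delta}\|A^{-1}\|,\qquad \|S_j\|\le \frac{Cn^2}{\delta}\|A\|.$$

*Hence elimination on $AU$ runs without pivoting, and its entrywise growth factor is at most $Cn^3/\delta$.*

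The growth bound does not depend on the condition number of $A$. Growth is the quantity that enters the standard backward error analysis of elimination [14, Chapter 9]. Law (J) gives the result in real arithmetic.

The second theorem concerns the real transform with signs.

**Theorem 3.** *For each $0<\delta<1$ there are $T,C,n_0$, depending only on $\delta$, such that the following statements hold for real $F$, law (S), and $n\ge n_0$.*

*(a) For $1\le r<k\le n$ and real frames $V\in\mathbb R^{n\times r}$, $W\in\mathbb R^{n\times k}$,*

$$\mathbb P\Big\{\|(W^TUV)^+\|_F>\frac{Cn}{\sqrt{k-r}}\Big\}\le\delta .$$

*(b) If $AA^*+BB^*\succeq I$, then $\|(A+BU)^{-1}\|_F\le Cn$ with probability at least $1/5$.*

The probability in (b) cannot exceed $1/2$, because $I+U$ is singular whenever $\det U=-1$. When $r$ is much smaller than $n$, a preliminary embedding replaces $n$ by $r$ in (a).

**Corollary 4.** *Let $n$ be a sufficiently large power of two and $1\le r<k\le\min\{2r,n\}$. There is a random real $k\times n$ matrix $\Pi$, built from a constant number of Walsh transforms, sign diagonals and coordinate restrictions, such that each fixed $n\times r$ frame $V$ satisfies*

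$$\|\Pi V\|\le C,\qquad \|(\Pi V)^+\|_F\le \frac{Cr}{\sqrt{k-r}}$$

*with probability at least $0.98$.*

This is the Gaussian order. For a matrix with independent $N(0,1/k)$ entries and $k\ge r+2$, one has $\mathbb E\|(\Pi V)^+\|_F^2=kr/(k-r-1)$ [12, Section 10].

### Proof overview

The determinant of $A+BU$ is affine in each diagonal entry. Its logarithmic derivatives are therefore unlikely to be large. Index the diagonal entries by $a$. The first derivatives are the diagonal entries $Q_{aa}$ of $Q=(A+BU)^{-1}BU$ in the moving bases of the product (1). The second derivatives control the products $Q_{ab}Q_{ba}$.

These bounds leave open a triangular structure, in which $Q_{ab}$ is large and $Q_{ba}$ is small. That obstruction is real. If $T=1$, $B=I$ and $A=2FN$, where $N$ is the nilpotent shift, the inverse has norm of order at least $2^n$.

Proposition 5 excludes this structure. It states that, with high probability, every vector has most of its coordinates of the natural size at most stages of (1). Most entries $Q_{ab}$ are then at least a constant times $\|Q\|_F/n$, so many transposed pairs are large together. This proves Theorem 1.

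For signs, the continuous averaging is replaced by a symmetry argument. If the pseudoinverse is too large, almost every sign change increases the volume of the sampled matrix. With one extra row, this property passes to a typical neighboring sign pattern. The sign change leading back from that neighbor decreases the volume, so it is exceptional, and such pairs must be rare.

The main difficulty in Proposition 5 is that a sparse vector meets few random entries. Section 3 splits any vector into two parts. The large coordinates of the first part have a short description, and so do those of the transform of the second. One random diagonal then controls each part uniformly.

### Relation to prior work

The question answered in [25] was posed in [3], and the survey [9] reports a further proof by Heidary. Repeated rounds were analyzed for restricted isometries by Ailon and Rauhut [1] and for general sets by Sun and Xu [23]. All these results assume that the number of samples is at least a large multiple of the complexity of the set.

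Sankar, Spielman and Teng [21] bounded the inverse and the elimination growth of a Gaussian perturbation of an arbitrary matrix. For Haar unitary $U$, Rudelson and Vershynin [20] proved $\mathbb P\{\sigma_{\min}(A+U)\le\eta\}\le\eta^cn^C$. Additive perturbations using less randomness were studied by Shah, Srivastava and Zeng [22]. Chenakkod, Dereziński, Dong and Rudelson [7] obtained condition number $O(n)$ from $O(n)$ random numbers, by combining a sparse perturbation with a matrix that maps sparse vectors to dense ones. Theorem 1 concerns the standard fast transform, and it also covers its blocks, which is what sketching and elimination need.

Parker [17] proposed fast random multipliers as a substitute for pivoting and proved that the resulting pivots are nonzero almost surely. The method has been developed and tested extensively [4, 18]. Stability for every input is known for Gaussian multipliers [15], which cost a dense matrix product. Some standard structured multipliers fail on particular inputs [16]. A polynomial growth bound for every input does not appear to have been known for a multiplier with $O(n\log n)$ application cost.

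Several ingredients are borrowed. The one-variable estimate in Lemma 7 is the a priori bound used by Aizenman and Molchanov [2] for random Schrödinger operators. The spreading property is a form of the erasure robustness of Fickus and Mixon [10]. Lemma 9 is Maurey's empirical method [6], applied to Fourier matrices as in [19]. The rounding by levels in Lemma 11 follows Bourgain [5] and Haviv and Regev [13]. Lemma 12 is an inequality of Kashin's type [11].

Section 2 reduces the invertibility estimates to the spreading property. Sections 3 and 4 prove that property, and Section 5 completes the proofs. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and logarithms are natural. The letters $C,c$ denote positive constants, universal unless stated otherwise.

## 2. From the inverse to a spreading property

Put $U_1=I$ and $U_{t+1}=FD_tU_t$. For $a=(t,i)\in[T]\times[n]$, call $t$ the *layer* of $a$, and set

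$$z_a=(D_t)_{ii},\qquad f_a=U_t^*e_i,\qquad v_a=U_t^{-1}e_i .$$

Under (P) and (S), $f_a=v_a$, and each layer is an orthonormal basis. Multiplying $z_a$ by $1+\alpha$ has the effect

$$U\longmapsto U(I+\alpha v_af_a^*). \tag{4}$$

**Definition 2.1.** A family $(v_a)$ in $\mathbb C^n$ is *$(\gamma,\tau)$-spread* if, for every $x\in\mathbb C^n$, the inequality $|v_a^*x|\ge\tau\|x\|/\sqrt n$ holds for all but a fraction $\gamma$ of the indices.

**Proposition 5.** *For each $0<\gamma<1/2$ there are positive $T,\tau,\varepsilon_0,n_0$, depending only on $\gamma$, such that the following holds for $n\ge n_0$ and each of the three laws. With probability at least $1-n^{-\log n}$, both $(v_a)$ and $(f_a)$ are $(\gamma,\tau)$-spread.*

The proof is given in Section 4. For a matrix $Q$, write $Q_{ab}=f_a^*Qv_b$.

**Lemma 6.** *Suppose that both families are $(\gamma,\tau)$-spread.*

*(a) For every matrix $Z$ with $n$ columns, $\|Zv_a\|\ge\tau\|Z\|_F/\sqrt{2n}$ for all but a fraction $2\gamma$ of the indices. The same holds for $(f_a)$.*

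*(b) For every $n\times n$ matrix $Q$, all but a fraction $6\gamma$ of the ordered pairs $(a,b)$ satisfy*

$$\min\{|Q_{ab}|,|Q_{ba}|\}\ge\frac{\tau^2\|Q\|_F}{2n}.$$

*Proof.* Let $\mathcal Z$ be the set of indices violating (a), and suppose its fraction exceeds $2\gamma$. For each row $x^*$ of $Z$, at least half of $\mathcal Z$ satisfies $|x^*v_a|^2\ge\tau^2\|x\|^2/n$. Summing over the rows gives

$$\sum_{a\in\mathcal Z}\|Zv_a\|^2\ge|\mathcal Z|\,\frac{\tau^2\|Z\|_F^2}{2n},$$

which contradicts the definition of $\mathcal Z$.

For (b), apply (a) to $Q^*$ and $(f_a)$. Then apply Definition 2.1 to each vector $Q^*f_a$. The bound on $|Q_{ab}|$ fails for a fraction at most $3\gamma$ of the pairs. The same is true of $|Q_{ba}|$. ∎

### 2.1. Changing two continuous entries

Let $p=\det(A+BU)$, regarded as a polynomial in the $z_a$. Changing one variable is a rank-one perturbation, so $p$ is affine in each variable. Where $p\ne0$, define $Q=(A+BU)^{-1}BU$.

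Take distinct $a,b$, with the layer of $a$ no later than that of $b$. The vectors $v_a,f_a$ do not depend on $z_b$. By (4), multiplying $z_a$ and $z_b$ by $1+\alpha$ and $1+\beta$ replaces $U$ by $U(I+\beta v_bf_b^*)(I+\alpha v_af_a^*)$. Put $c_{ab}=f_b^*v_a$, so that $|c_{ab}|\le2$, and $|c_{ab}|\le1$ in the unitary cases. The determinant is multiplied by

$$\det\left(I_2+\begin{pmatrix}Q_{aa}&Q_{ab}\\Q_{ba}&Q_{bb}\end{pmatrix}\begin{pmatrix}\alpha&0\\ \alpha\beta c_{ab}&\beta\end{pmatrix}\right).$$

Comparing coefficients of $\alpha$, $\beta$ and $\alpha\beta$ gives

$$\frac{z_a\partial_ap}{p}=Q_{aa},\qquad \frac{z_az_b\,\partial_a\partial_bp}{p}=Q_{aa}Q_{bb}-Q_{ab}(Q_{ba}-c_{ab}). \tag{5}$$

**Lemma 7.** *Suppose that $A$ is invertible and the law is (P) or (J). For $a\ne b$ and $L\ge4$,*

$$\mathbb P\{\min(|Q_{ab}|,|Q_{ba}|)\ge L\}\le C/L,$$

*where $C$ depends only on $\varepsilon_0$.*

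*Proof.* The constant term of $p$ is $\det A\neq0$, and the variables have no atoms. Thus $p\ne0$ almost surely.

Let $q$ be any nonzero polynomial that is affine in each variable. Given all variables except $z_a$, the ratio $z_a\partial_aq/q$ is either zero or of the form $z_a/(z_a-\zeta)$. Under either law, a disc of radius $\rho$ has probability at most $C\rho$. Therefore

$$\mathbb P\{|z_a\partial_aq/q|\ge L/2\}\le C/L. \tag{6}$$

Order $a,b$ as above. If $\partial_bp$ vanishes identically, put $\mu=0$. Otherwise put $\mu=z_a\partial_a\partial_bp/\partial_bp$. By (5),

$$Q_{ab}(Q_{ba}-c_{ab})=Q_{bb}(Q_{aa}-\mu).$$

On the event in the lemma, the left side has modulus at least $L^2/2$. Hence one of $|Q_{aa}|,|Q_{bb}|,|\mu|$ is at least $L/2$. Apply (6) to each of them. ∎

### 2.2. Changing two signs

Take the setting of Theorem 3(a), and suppose that $M=W^TUV$ has rank $r$ for every sign pattern $\xi$. Write $\xi^a$ and $\xi^{ab}$ for the patterns with the indicated signs reversed. Define

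$$\operatorname{vol}(\xi)=\det(M^TM)^{1/2},\quad \kappa_a=\frac{\operatorname{vol}(\xi^a)}{\operatorname{vol}(\xi)},\quad \kappa_{ab}=\frac{\operatorname{vol}(\xi^{ab})}{\operatorname{vol}(\xi)},\quad s=\frac{\sqrt{k-r}\,\|M^+\|_F}{n}.$$

**Lemma 8.** *(a) If $(v_a)$ is $(\gamma,\tau)$-spread, then $\kappa_a\ge\tau^2s$ for all but a fraction $4\gamma$ of the indices.*

*(b) For every $\xi$, the sum over distinct indices in any one layer satisfies*

$$\frac1{n^2}\sum_{a\ne b}(\kappa_{ab}-2\kappa_a\kappa_b)_+\le12s^2 .$$

*Proof.* Let $\mathcal H\subset\mathbb R^k$ be the range of $M$. Put

$$w_a=W^TUv_a,\quad y_a=(M^+)^TV^Tv_a\in\mathcal H,\quad \ell_a=P_{\mathcal H^\perp}w_a,\quad G_{ab}=\mathbf 1_{a=b}-2y_a^Tw_b .$$

The linear maps taking $v_a$ to $y_a$ and to $\ell_a$ have Frobenius norms $\|M^+\|_F$ and $\sqrt{k-r}$.

By (4), reversing sign $a$ composes $M$ with the map $h\mapsto h-2w_ay_a^Th$ on $\mathcal H$. This map fixes the vectors orthogonal to $y_a$, so its volume factor is

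$$\kappa_a=\big(G_{aa}^2+4\|y_a\|^2\|\ell_a\|^2\big)^{1/2}. \tag{7}$$

Part (a) follows by applying Lemma 6(a) to $y_a$ and to $\ell_a$.

For distinct $a,b$ in one layer, the corresponding map is

$$h\mapsto h-2w_ay_a^Th-2w_by_b^Th .$$

Suppose first that $y_a,y_b$ are linearly independent. Let $h_a,h_b$ be the dual basis of their span, and put $\Delta=\|y_a\wedge y_b\|$. Then

$$\|h_a\wedge h_b\|=1/\Delta,\qquad \|h_a\|=\|y_b\|/\Delta,\qquad \|h_b\|=\|y_a\|/\Delta .$$

The map fixes the orthogonal complement of this span in $\mathcal H$. Modulo that complement, it sends $h_a$ and $h_b$ to

$$G_{aa}h_a+G_{ba}h_b-2\ell_a\quad\text{and}\quad G_{ab}h_a+G_{bb}h_b-2\ell_b .$$

Thus $\kappa_{ab}$ is $\Delta$ times the norm of the wedge product of these two vectors. Expand the product and use $\Delta\le\|y_a\|\|y_b\|$ to obtain

$$\kappa_{ab}\le\big(|G_{aa}|+2\|y_a\|\|\ell_a\|\big)\big(|G_{bb}|+2\|y_b\|\|\ell_b\|\big)+\mathcal E_{ab},$$

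$$\mathcal E_{ab}=|G_{ab}G_{ba}|+2|G_{ba}|\,\|y_a\|\|\ell_b\|+2|G_{ab}|\,\|y_b\|\|\ell_a\| .$$

This inequality extends by continuity to dependent $y_a,y_b$. When $r=1$, first add to $\mathcal H$ a new dimension on which the map is the identity.

By (7), the first product is at most $2\kappa_a\kappa_b$. Since the layer is an orthonormal basis,

$$\frac1{n^2}\sum_{a\ne b}G_{ab}^2\le\frac{4\|M^+\|_F^2}{n^2}\le4s^2,\qquad \frac1{n^2}\sum_{a,b}\|y_a\|^2\|\ell_b\|^2=s^2 .$$

Cauchy–Schwarz now gives $n^{-2}\sum_{a\ne b}\mathcal E_{ab}\le12s^2$. ∎

## 3. Thin sets and random diagonal matrices

This section and the next use the normalized quantities

$$\langle x,y\rangle=\frac{x^*y}{n},\qquad \|x\|_q=\Big(\frac1n\sum_i|x_i|^q\Big)^{1/q}.$$

The corresponding unit balls in $\mathbb C^n$ are $\mathbb B_q$, and $|x|$ is the coordinatewise modulus. The map $\operatorname{clip}_\lambda$ projects each coordinate onto the disc of radius $\lambda$. It is 1-Lipschitz in each coordinate. Note that

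$$\lambda\mathbb B_\infty+\epsilon\mathbb B_2=\{x:\|(|x|-\lambda)_+\|_2\le\epsilon\}. \tag{8}$$

Talagrand's inequality will be used in the following form [24, Theorem 2.1.13]. If $z_1,\dots,z_m$ are independent complex variables of modulus at most one, and $\Phi:\mathbb C^m\to\mathbb R$ is convex and $\Lambda$-Lipschitz for the Euclidean norm, then

$$\mathbb P\{|\Phi(z)-\mathbb E\Phi(z)|\ge u\}\le C\exp(-cu^2/\Lambda^2). \tag{9}$$

Fix a large universal integer $j_0$. Each numerical inequality asserted for $j\ge j_0$ holds once $j_0$ is large enough, and the constants $C,c$ in this section do not depend on $j_0$. Put

$$\mathcal B_j=j^{-2}(2^j\mathbb B_\infty+\mathbb B_2),\qquad h_j=j^{-8}4^{-j}n .$$

**Definition 3.1.** A set $\mathcal W\subset\mathbb B_2$ containing zero is *thin* if, for each integer $j\ge j_0$, it is covered by at most $e^{h_j}$ translates of $\mathcal B_j$.

A vector in $\mathbb B_2$ can have $4^{-j}n$ coordinates of size $2^j$. In a thin set, these coordinates can be described with much less than one bit each.

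### 3.1. A splitting of the unit ball

**Lemma 9.** *For $\beta,\lambda,\epsilon>0$, put $\Lambda=\log(e+\lambda/\epsilon+\lambda/\beta)$. Each of the sets $F(\beta\mathbb B_1)$ and $F^*(\beta\mathbb B_1)$ is covered by at most $\exp(Cn\beta^2\Lambda^2/\lambda^2)$ translates of $\lambda\mathbb B_\infty+\epsilon\mathbb B_2$.*

*Proof.* If $\sqrt n\beta\le\lambda$, one translate suffices. Otherwise put $m=\lceil64n\beta^2\Lambda/\lambda^2\rceil$.

Each $u\in\beta\mathbb B_1$ is the mean of a random vector taking values among $0$ and the $4n$ vectors $2n\beta\omega e_i$, where $\omega^4=1$. Let $\tilde u$ be the average of $m$ independent copies, and put $\sigma=2\beta\sqrt{n/m}$. By Hoeffding's inequality, each coordinate $Y$ of $F(u-\tilde u)$ satisfies $\mathbb P\{|Y|\ge x\}\le4e^{-x^2/(4\sigma^2)}$. Since $\sigma^2\le\lambda^2/(16\Lambda)$,

$$\mathbb E(|Y|-\lambda)_+^2\le16\sigma^2e^{-\lambda^2/(4\sigma^2)}\le\lambda^2e^{-4\Lambda}\le\epsilon^2 .$$

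By (8), some value of $F\tilde u$ gives the required approximation. There are at most $\binom{4n+m}{m}\le e^{Cm\Lambda}$ such values. The same argument applies to $F^*$. ∎

**Lemma 10.** *There are thin sets $\mathcal W,\mathcal W'$, depending only on $F$, such that $\mathbb B_2\subset\mathcal W+F^*\mathcal W'$.*

*Proof.* For integers $j_0\le l\le2n^7$, define

$$\mathcal A_l=\{\operatorname{clip}_{2^l}(F^*u):\|u\|_2\le1,\ \|u\|_1\le l^{-20}\},\qquad \mathcal C=\sum_l l^3\operatorname{conv}\mathcal A_l .$$

Each $\mathcal A_l$ is a compact subset of $\mathbb B_2$, contains zero, and is invariant under unimodular scalars. Set $\mathcal W=\mathcal C\cap\mathbb B_2$ and

$$\mathcal W'=\{Fx:\ x\in\mathbb B_2,\ |\langle x,\psi\rangle|\le l^{-3}\text{ for all }l\text{ and all }\psi\in\mathcal A_l\}.$$

**The splitting.** Given $y\in\mathbb B_2$, let $w$ be its nearest point in $\mathcal C$, and put $x=y-w$. Then $\operatorname{Re}\langle x,w'-w\rangle\le0$ for every $w'\in\mathcal C$. Taking $w'=0$ gives $\|w\|_2^2+\|x\|_2^2\le1$. Taking unimodular multiples of $l^3\psi$ gives $l^3|\langle x,\psi\rangle|\le1$. Hence $w\in\mathcal W$ and $Fx\in\mathcal W'$.

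For $j>n$ we have $\mathbb B_2\subset\mathcal B_j$. It remains to verify the covering bounds for $j_0\le j\le n$.

**Covering $\mathcal W$.** The summands of $\mathcal C$ with $l\le j/2$ have total supremum norm at most $j^32^{j/2}$. Their sum therefore lies in $\frac12\mathcal B_j$.

Let $l>j/2$. By sampling, each point of $\operatorname{conv}\mathcal A_l$ is within $\|\cdot\|_2$-distance $l^{-7}$ of an average of $l^{14}$ points of $\mathcal A_l$. Apply Lemma 9 with $\beta=l^{-20}$, $\lambda=l^{-7}2^j$ and $\epsilon=l^{-7}$, for which $\Lambda\le Cl$. By (8), clipping preserves the approximation. Thus $\mathcal A_l$ is covered by $\exp(Cl^{-24}4^{-j}n)$ translates of $l^{-7}(2^j\mathbb B_\infty+\mathbb B_2)$.

It follows that $l^3\operatorname{conv}\mathcal A_l$ is covered by $\exp(Cl^{-10}4^{-j}n)$ translates of $2l^{-4}(2^j\mathbb B_\infty+\mathbb B_2)$. Sum over $l>j/2$. The errors lie in $\frac12\mathcal B_j$, and the exponents total at most $Cj^{-9}4^{-j}n\le h_j$.

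**Covering $\mathcal W'$.** Let $Fx\in\mathcal W'$. The $j^6$ intervals $[2^{l-j},2^{l+j})$, for $l=2j,4j,\dots,2j^7$, are disjoint. Choose $l$ so that the part $x_{\rm mid}$ of $x$ with moduli in that interval has $\|x_{\rm mid}\|_2\le j^{-3}$. Write $x=x_{\rm lo}+x_{\rm mid}+x_{\rm hi}$ according to the size of the coordinates.

Put $\lambda=\frac12j^{-2}2^j$ and $\epsilon=\frac12j^{-2}$. The claim is that

$$|\langle Fx_{\rm lo},u\rangle|\le\lambda\|u\|_1+\epsilon\|u\|_2\qquad\text{for all }u. \tag{10}$$

Assume $\|u\|_2=1$. If $\|u\|_1\ge1/\lambda$, the claim is immediate. Otherwise $\|u\|_1\le l^{-20}$, so $\psi=\operatorname{clip}_{2^l}(F^*u)$ belongs to $\mathcal A_l$. Now

$$\langle x_{\rm lo},F^*u\rangle=\langle x_{\rm lo},F^*u-\psi\rangle+\langle x,\psi\rangle-\langle x_{\rm mid},\psi\rangle-\langle x_{\rm hi},\psi\rangle .$$

Since $\|F^*u-\psi\|_1\le2^{-l}$ and $\|x_{\rm hi}\|_1\le2^{-l-j}$, the first and last terms are at most $2^{-j}$ in modulus. The middle two are at most $j^{-3}$. Their sum is at most $\epsilon$, proving (10).

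The right side of (10) is the support function of $\frac12\mathcal B_j$, so $Fx_{\rm lo}\in\frac12\mathcal B_j$. The nonzero coordinates of $x-x_{\rm lo}$ have modulus at least $2^j$, so $\|x-x_{\rm lo}\|_1\le2^{-j}$. By Lemma 9, all possible vectors $F(x-x_{\rm lo})$ are covered by at most $\exp(Cj^616^{-j}n)\le e^{h_j}$ translates of $\frac12\mathcal B_j$. ∎

### 3.2. One random diagonal acting on a thin set

**Lemma 11.** *There is a universal $R$ with the following property. Let $\mathcal W$ be thin, let $D$ have law (P) or (S), and let $n$ be sufficiently large. With probability at least $1-\exp(-\log^3n)$, all $w\in\mathcal W$ and $x\in\mathbb C^n$ satisfy*

$$|\langle x,w\rangle|\le R\big(\|x\|_1+\|FDx\|_1\big)+\tfrac14\|x\|_2 .$$

*The same statement holds with $F^*D^*$ in place of $FD$.*

*Proof.* Let $J$ be the largest integer with $h_J\ge1/2$, so that $J\asymp\log n$. At level $J+1$, one translate covers $\mathcal W$. Since $0\in\mathcal W$, this gives $\mathcal W\subset2\mathcal B_{J+1}$.

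For $w\in\mathcal W$ and $j_0\le j\le J$, choose a center $g_j$ of the level-$j$ cover whose translate contains $w$. Put $g_{J+1}=0$. For $j_0\le j\le J+1$, we can then write

$$w=g_j+b_j+q_j,\qquad \|b_j\|_\infty\le2j^{-2}2^j,\qquad \|q_j\|_2\le2j^{-2}.$$

**Rounding by levels.** Let $E_j$ be the set of coordinates for which $j$ is the largest level with $|g_j|\ge2^j$. Define

$$w_j=\operatorname{clip}_{2^{j+2}}(g_j)\mathbf 1_{E_j},\qquad w_{\ge j}=\sum_{l\ge j}w_l,\qquad \tilde w=w_{\ge j_0}.$$

The sets $E_j$ are disjoint. Both $E_j$ and $w_{\ge j}$ are determined by $(g_j,\dots,g_J)$.

On $E_j$, the inequalities $|g_{j+1}|<2^{j+1}$ and $|g_j|\ge2^j$ give

$$|w|\le2^{j+2}+|q_{j+1}|,\qquad 2^j\le2|w|+2|q_j| .$$

Consequently, on $E_j$,

$$|w-w_j|\le|q_{j+1}|+|b_j|+|q_j|\le4j_0^{-2}|w|+2|q_j|+|q_{j+1}| .$$

Outside all the $E_j$, we have $|w|\le2^{j_0+1}+|q_{j_0}|$. Therefore

$$w=\tilde w+b+q,\qquad \|b\|_\infty\le2^{j_0+1},\qquad \|q\|_2\le C/j_0,\qquad \|\tilde w\|_2\le2. \tag{11}$$

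**Exposing the levels.** Let $g$ be a standard Gaussian vector in $\mathbb R^2=\mathbb C$, and let $R_0$ be a large constant. Define

$$\Psi_\sigma(y)=\Big(\frac1n\sum_i\mathbb E_g\big(|y_i+\sigma g|-R_0\big)_+^2\Big)^{1/2}.$$

This function is convex and 1-Lipschitz for $\|\cdot\|_2$. By Jensen's inequality it is nondecreasing in $\sigma$.

For coefficients $c_i$ and every convex $\phi:\mathbb C\to\mathbb R$,

$$\mathbb E\,\phi\Big(\sum_ic_iD_{ii}\Big)\le\mathbb E\,\phi\big(\sqrt2\,\|c\|\,g\big). \tag{12}$$

To see this, multiply the symmetric variables $D_{ii}$ by independent signs. Jensen's inequality permits replacing those signs by $\sqrt{\pi/2}$ times real standard Gaussians. Given $D$, the resulting planar Gaussian has covariance at most $2\|c\|^2I_2$. A second use of Jensen's inequality gives (12).

Fix a tuple $(g_j,\dots,g_J)$ arising from some $w\in\mathcal W$, and put $\sigma_j^2=2(4-\|w_{\ge j}\|_2^2)$. Then $\sigma_{j+1}^2=\sigma_j^2+2\|w_j\|_2^2$. Condition on the entries of $D$ outside $E_j$. Each coordinate of $FDw_j$ is a sum as in (12), with $\|c\|=\|w_j\|_2$. Hence

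$$\mathbb E\,\Psi_{\sigma_j}(FDw_{\ge j})\le\Psi_{\sigma_{j+1}}(FDw_{\ge j+1}).$$

The function under the expectation is convex and $2^{j+2}n^{-1/2}$-Lipschitz in the entries of $D$ on $E_j$. By (9),

$$\Psi_{\sigma_j}(FDw_{\ge j})\le\Psi_{\sigma_{j+1}}(FDw_{\ge j+1})+j^{-2} \tag{13}$$

fails with probability at most $C\exp(-cj^4h_j)$.

There are at most $e^{2h_j}$ tuples, and $j^4h_j\ge J^4/2$ for $j\le J$. A union bound therefore gives (13) for all tuples and levels, except with probability at most $CJe^{-cJ^4}\le\exp(-\log^3n)$.

On this event, summing (13) gives

$$\Psi_0(FD\tilde w)\le\Psi_{\sqrt8}(0)+C/j_0 .$$

Also,

$$|\langle x,\tilde w\rangle|=|\langle FDx,FD\tilde w\rangle|\le R_0\|FDx\|_1+\Psi_0(FD\tilde w)\|x\|_2 .$$

Choose $R_0$ so that $\Psi_{\sqrt8}(0)\le1/8$, and combine this with (11). The argument used only unitarity, the moduli of the entries of $F$, and the law of $D$. It therefore applies to $F^*D^*$ as well. ∎

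## 4. The spreading estimate

Assume law (P) or (S) until the last step of this section. For a vector $u$, write $u_t=U_tu$. The first lemma shows that no vector remains concentrated for four consecutive layers.

**Lemma 12.** *There is a universal $c_0\in(0,1)$ such that, for large $n$ and each $t\le T-3$, with probability at least $1-2\exp(-\log^3n)$,*

$$\max_{0\le i\le3}\|u_{t+i}\|_1\ge c_0\|u\|_2\qquad\text{for all }u .$$

*Proof.* Apply Lemma 11 to $\mathcal W$ with $F^*D_{t+1}^*$, and to $\mathcal W'$ with $FD_{t+2}$, where the two sets are those of Lemma 10.

Let $\|u\|_2=1$ and $y=D_{t+1}u_{t+1}$. Write $y=w+F^*w'$ with $w\in\mathcal W$ and $w'\in\mathcal W'$. The four vectors

$$F^*D_{t+1}^*y,\qquad y,\qquad Fy,\qquad FD_{t+2}Fy$$

have the same coordinate moduli as $u_t,u_{t+1},u_{t+2},u_{t+3}$. Thus

$$1=\langle y,w\rangle+\langle Fy,w'\rangle\le R\sum_{i=0}^3\|u_{t+i}\|_1+\frac12 .$$

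Take $c_0=1/(8R)$. ∎

The next lemma concerns one fixed vector, but its failure probability is exponentially small in $n$.

**Lemma 13.** *For $0<\gamma<1/2$ there is $\rho=\rho(\gamma)\in(0,1)$ with the following property. For each $\alpha>0$ there is $c_1=c_1(\alpha,\gamma)>0$ such that, for $n$ large in terms of $\alpha$ and $\gamma$, every $x$ with $\|x\|_2=1$ and $\|x\|_1\ge\alpha$ satisfies*

$$\mathbb P\big\{\#\{i:|(FDx)_i|<\rho\|x\|_1\}>\gamma n\big\}\le e^{-c_1n}.$$

*Proof.* Put $m=\|x\|_1$ and $x'=x\mathbf 1_{\{|x|\le2/m\}}$. Since $\|x-x'\|_1\le m/2$, we have $\|x'\|_2\ge m/2$. Condition on the entries of $D$ outside the support of $x'$, and put $y=FDx$.

Each $y_i$ is a constant plus a sum of independent centered terms of modulus at most $2/(\alpha\sqrt n)$. Its real or imaginary part has variance at least $m^2/8$. By the Berry–Esseen theorem,

$$\mathbb P\{|y_i|\le2\rho m\}\le C\rho+C\alpha^{-2}n^{-1/2}\le\gamma/4,$$

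when $\rho$ is a small multiple of $\gamma$ and $n$ is large. Hence

$$\Phi=\frac1n\sum_i(2\rho m-|y_i|)_+=2\rho m-\|y\|_1+\|(|y|-2\rho m)_+\|_1$$

has mean at most $\rho m\gamma/2$. On the event in the lemma, $\Phi>\rho m\gamma$. Both norms on the right are convex and $2/(\alpha\sqrt n)$-Lipschitz in the remaining entries of $D$. Apply (9) to each. ∎

*Proof of Proposition 5.* Put $\gamma'=\gamma/10$, $\rho=\rho(\gamma')$ and $\alpha=c_0(\rho/2)^3$. Let $c_1=c_1(\alpha,\gamma')$.

Fix $u$ with $\|u\|_2=1$. Say that step $t$ *fails* if $\|u_t\|_1\ge\alpha$ and more than $\gamma'n$ coordinates of $u_{t+1}$ have modulus below $\rho\|u_t\|_1$. Given the earlier diagonals, this has probability at most $e^{-c_1n}$. The probability of at least $\gamma'T$ failures is therefore at most $2^Te^{-c_1\gamma'Tn}$.

Put $\epsilon=\sqrt{\gamma'}\rho\alpha/2$, and take an $\epsilon$-net of the unit sphere with at most $(3/\epsilon)^{2n}$ points. Choose a constant $T\ge4/\gamma'$ so large that, for large $n$, every net point has fewer than $\gamma'T$ failures except with probability $e^{-n}$. Intersect this event with the events of Lemma 12. For large $n$, the intersection has probability at least $1-n^{-\log n}$.

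Consider a net point and a layer $t\ge5$ for which steps $t-4,\dots,t-1$ do not fail. One of $u_{t-4},\dots,u_{t-1}$ has $\|\cdot\|_1$-norm at least $c_0$. Each subsequent step among these retains at least a fraction $\rho/2$ of that norm, so $\|u_{t-1}\|_1\ge\alpha$. Thus at most $\gamma'n$ coordinates of $u_t$ have modulus below $\rho\alpha$. At most $4+4\gamma'T\le5\gamma'T$ layers are excluded by this argument.

Passing from a net point to a vector within distance $\epsilon$ changes at most $\gamma'n$ coordinates in each layer by more than $\rho\alpha/2$. Since $v_{(t,i)}^*u=u_t(i)$, the family is $(7\gamma',\rho\alpha/2)$-spread. This proves the proposition for (P) and (S).

For (J), let $\bar U_t$ be the product formed from the signs of the diagonal entries. Both $U_t$ and $(U_t^{-1})^*$ are within $(1+\varepsilon_0)^T-1$ of $\bar U_t$ in operator norm. Choose $\varepsilon_0$ so that this number is at most $\epsilon/2$. At most $\gamma'n$ coordinates per layer then change by more than $\rho\alpha/4$. Both families are consequently $(8\gamma',\rho\alpha/4)$-spread. ∎

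## 5. Proofs of the main results

Let $\mathcal G$ be the event in Proposition 5. The statements to be proved pass to limits of the deterministic data. Indeed, the set on which an inverse or pseudoinverse has norm greater than a given number is open, so Fatou's lemma applies. In particular, $A$ may be replaced by $A+\epsilon I$, with a slight rescaling of $(A,B)$ to preserve $AA^*+BB^*\succeq I$.

That hypothesis also gives, wherever $A+BU$ is invertible,

$$\|(A+BU)^{-1}\|_F\le\|(A+BU)^{-1}[A\ \ B]\|_F=\|[I-Q\ \ \ QU^{-1}]\|_F\le\sqrt n+2\|Q\|_F. \tag{14}$$

### 5.1. Continuous entries

*Proof of Theorem 1.* Take $\gamma=1/10$. By enlarging $C$, we may assume that $n$ and $L$ are large. We may also assume that $A$ is invertible.

Suppose that $\mathcal G$ holds and $\tau^2\|Q\|_F\ge2nL$. By Lemma 6(b), at least a third of all ordered pairs have $a\ne b$ and $\min(|Q_{ab}|,|Q_{ba}|)\ge L$. By Lemma 7, the expected fraction of such pairs is at most $C/L$. Markov's inequality gives

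$$\mathbb P\{\tau^2\|Q\|_F\ge2nL\}\le3C/L+n^{-\log n}.$$

Combine this with (14) and adjust the constant. ∎

*Proof of Corollary 2.* Write the first $j$ rows of $A$ as $R_jW_j^*$, where $W_j$ is an $n\times j$ frame. Then $\|R_j^{-1}\|\le\|A^{-1}\|$. Let $A'_j$ consist of the other rows. Let $V_j$ and $V_j'$ consist of the first $j$ and the last $n-j$ coordinate vectors. With $M_j=W_j^*UV_j$,

$$G_j=R_jM_j,\qquad S_j=A_j'U\big(I-V_jM_j^{-1}W_j^*U\big)V_j' .$$

Apply (3) with $L=Cn/\delta$ and take a union bound over $j$. This gives $\|M_j^{-1}\|\le Cn^2/\delta$ for all $j$, and both estimates follow. Finally, the largest entry of $AU$ has modulus at least $\|A\|/n$, which gives the bound on the growth factor. ∎

### 5.2. Signs

*Proof of Theorem 3.* Take $\gamma=\min\{(\delta/21)^2,1/200\}$, and let $n$ be so large that $n^{-\log n}+1/n\le\gamma$.

**Part (a).** There are finitely many sign patterns. After an arbitrarily small change of $V$, the matrix $M$ has rank $r$ for all of them.

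Choose a uniform sign pattern $\xi$, a uniform layer $t$, and independent uniform indices $a,b$ in that layer. Put $K=2+12/(\gamma\tau^4)$. Lemma 8(a) gives

$$\mathbb P\{\kappa_a(\xi)<\tau^2s(\xi)\}\le5\gamma. \tag{15}$$

Except with probability $10\gamma$, all the following hold: $\mathcal G$ occurs, $a\ne b$, both $\kappa_a$ and $\kappa_b$ are at least $\tau^2s$, and $\kappa_{ab}\le2\kappa_a\kappa_b+12s^2/\gamma$. The last assertion uses Lemma 8(b) and Markov's inequality. Hence

$$\mathbb P\{a\ne b\text{ and }\kappa_{ab}\le K\kappa_a\kappa_b\}\ge1-10\gamma .$$

Put $\zeta=\xi^a$. The tuples $(\zeta,t,a,b)$ and $(\xi,t,a,b)$ have the same law. At $\zeta$, the inequality $\kappa_{ab}\le K\kappa_a\kappa_b$ rearranges to $\kappa_b(\xi)\le K\kappa_b(\zeta)$. Therefore

$$\mathbb P\{\kappa_b(\xi)>K\kappa_b(\zeta)\}\le10\gamma. \tag{16}$$

Let $\mathcal E$ be the event $\tau^2s(\xi)>K$. Let $\pi$ be the fraction of indices $b'$ in layer $t$ with $\kappa_{b'}(\zeta)\le1$. Given $t$, the index $b$ is independent of $(\xi,a)$. Thus (15) and (16) imply

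$$\mathbb E[\mathbf 1_{\mathcal E}\,\pi]=\mathbb P\{\mathcal E,\ \kappa_b(\zeta)\le1\}\le15\gamma .$$

Since $\kappa_a(\zeta)=1/\kappa_a(\xi)$, (15) also gives $\mathbb P\{\mathcal E,\ \kappa_a(\zeta)>1\}\le5\gamma$. Finally, $a$ is uniform in its layer given $(\zeta,t)$, so

$$\mathbb P\{\pi\le\sqrt\gamma,\ \kappa_a(\zeta)\le1\}\le\sqrt\gamma .$$

These three estimates yield

$$\mathbb P(\mathcal E)\le15\sqrt\gamma+5\gamma+\sqrt\gamma\le\delta .$$

This is (a), with $C=K/\tau^2$.

**Part (b).** Assume that $p\ne0$ at every sign pattern. Fix $a\ne b$, ordered as in (5). With probability at least $1/4$, the value $|p(\xi)|$ is the largest among the four patterns obtained by varying these two signs.

At such a pattern, each expression on the left of (5) is an average of numbers of modulus at most one. Thus $|Q_{ab}(Q_{ba}-c_{ab})|\le2$. As $|c_{ab}|\le1$, it follows that $\min(|Q_{ab}|,|Q_{ba}|)\le2$.

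The expected fraction of ordered pairs with this property is at least $\frac14(1-1/n)$. If $\mathcal G$ holds and $\tau^2\|Q\|_F>4n$, Lemma 6(b) bounds the fraction by $6\gamma$. Therefore

$$\mathbb P\{\tau^2\|Q\|_F\le4n\}\ge\tfrac14-7\gamma\ge\tfrac15 ,$$

and (14) completes the proof. ∎

*Proof of Corollary 4.* Theorem 1 of [25] provides a universal $C_0\ge1$ with the following property. For $0<\varepsilon<1$ and $m=\min\{n,\lceil C_0r/\varepsilon^2\rceil\}$, the two-round subsampled Walsh matrix $\Omega\in\mathbb R^{n\times m}$ satisfies $\|V^T\Omega\Omega^TV-I\|\le\varepsilon$ with probability at least $0.99$.

Take $\delta=0.01$ in Theorem 3. Choose $\varepsilon\le1/2$ so that $C_0r/\varepsilon^2$ is the least power of two that is at least $\max\{4C_0r,n_0\}$. Then $m$ is a power of two, and $\max\{k,n_0\}\le m\le Cr$. On the success event, $\Omega^TV=V'S$, where $V'$ is a frame and $\|S\|,\|S^{-1}\|\le2$.

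Let $U$ be an independent $m\times m$ Walsh product with law (S). Let $W$ consist of the first $k$ coordinate vectors, and set $\Pi=\sqrt{m/k}\,W^TU\Omega^T$. Apply Theorem 3(a) to $V'$. ∎

### 5.3. Limits of the estimates

**Proposition 14.** *(a) For every random unitary $U$ and every $0<\eta\le1$, there is a deterministic unitary $A$ such that*

$$\mathbb P\{\sigma_{\min}(A+U)\le\eta/n\}\ge\eta/4 .$$

*(b) Let $F$ be the Walsh matrix, let $T=2$ with law (S), and let $r=n/2$. There is a frame $V$ such that any fixed $k\ge r$ rows of $UV$ have rank $r$ with probability at most $(k-r+1)/\sqrt r$.*

*Proof.* For (a), first take $A$ Haar distributed and independent of $U$. Then $A^*U$ is Haar distributed. Let $N$ count its eigenvalues within $\eta/n$ of $-1$, so that $\eta/\pi\le\mathbb EN\le\eta/3$. These eigenvalues form a determinantal process with a Hermitian kernel, and hence $\mathbb EN(N-1)\le(\mathbb EN)^2$. Bonferroni's inequality gives $\mathbb P\{N\ge1\}\ge\eta/4$. Now fix a suitable value of $A$.

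For (b), index the coordinates by a binary vector space and fix a vector $d\ne0$. Let $V$ consist of the coordinate vectors indexed by $d^\perp$. The range of $FD_1V$ is spanned by the $r$ vectors $e_b+e_{b+d}$. Up to signs, $D_2$ turns each of these independently into $e_b\pm e_{b+d}$.

The transform of such a vector is supported on $d^\perp$ for the plus sign, and on its complement for the minus sign. Let $r_+$ count the plus signs, and let $k_+$ count the selected rows in $d^\perp$. Full rank requires

$$k_+-(k-r)\le r_+\le k_+ .$$

The variable $r_+$ is binomial with parameters $r$ and $1/2$, and each of its values has probability at most $r^{-1/2}$. ∎

Part (a) shows that the term $C/L$ in (2) is optimal up to its constant. Part (b) also holds for an independent random choice of rows, by conditioning. Thus the two-round transform of [25] needs at least a constant times $\sqrt r$ extra samples on this subspace.

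## 6. Concluding remarks

The number of rounds and the constants obtained here are far larger than practice suggests. Proposition 14 shows that two sign rounds are insufficient, but the smallest sufficient number remains unknown.

Two further questions are left open. For signs and exactly square blocks, Theorem 3 gives success probability only $1/5$. A probability tending to one fast enough would extend Corollary 2 to the transform with pure signs. Also, when $r$ is much smaller than $n$, the Gaussian order is obtained here through the two-stage map of Corollary 4. It is natural to ask whether one product of the form (1), followed by sampling, already attains it.
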